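\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\ld{\lambda}
\newcommand\ph{\varphi}
\newcommand\e{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\lhp{\mathfrak{H}^-}
\newcommand\proj[1]{\mathbb{P}^1_{#1}}
\newcommand\hol{\mathcal{O}}
\newcommand\ca{\mathfrak{a}}
\newcommand\cb{\mathfrak{b}}
\newcommand\Dom{\mathcal{D}^{\omega}_{v,2-r}}
\newcommand\Dexc{\mathcal{D}^{\omega^0,\mathrm{exc}}_{v,2-r}}
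\newcommand\M{\mathcal{M}}
\newcommand\Mom{\mathcal{M}^{\omega}}
\newcommand\Prj{\mathsf{prj}}
\newcommand\PP{\mathbf{P}}
\newcommand\JJ{\mathbf{J}}
\newcommand\hpar{H_{\mathrm{pb}}}
\newcommand\tess{\mathcal{T}}
\newcommand\Sset{\mathcal{S}}
\newcommand\matc[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand\setminus{\smallsetminus}

\begin{document}

\title[Automorphic forms, cohomology and Cauchy integrals]
{Holomorphic automorphic forms, cohomology and Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman, Choie and Diamantis proved that, for complex weights outside
$\ZZ_{\geq2}$, the generalized Eichler integral identifies the space of all
holomorphic automorphic forms on a cofinite group with cusps with a mixed
parabolic cohomology group. We give a short proof of this theorem in its full
generality.

In place of harmonic boundary germs we use functions that are holomorphic near
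the boundary of the upper half-plane, modulo those that are holomorphic on the
whole half-plane. In this module the cocycle of an automorphic form is the form
times a logarithm, and the form is recovered from a cocycle as a jump across a
geodesic. The tools are elementary complex function theory and an ideal
triangulation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Eichler \cite{Ei57} and Shimura \cite{Sh59} studied automorphic forms $F$ of
even weight $r\geq2$ on the upper half-plane $\uhp$ by means of the cocycles
\begin{equation}\label{psi}
\psi_{F,\gm}(t)=\int_{\gm^{-1}z_0}^{z_0}(z-t)^{r-2}\,F(z)\,dz\,,
\end{equation}
where $z_0\in\uhp$ is a base point. Their values are polynomials in~$t$. For
other weights the values are holomorphic functions on the lower half-plane
$\lhp$, and the cohomology depends on the module in which one places them.
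Knopp \cite{Kn74} chose the functions of polynomial growth. For real weights
and unitary multiplier systems the first cohomology group is then isomorphic to
the space of cusp forms, by \cite{Kn74} and Knopp and Mawi \cite{KM10}.
Neururer \cite{Ne16} found a proof by spectral theory for $r\neq1$.

Bruggeman, Choie and Diamantis \cite{BCD} chose a much smaller module, and
obtained all holomorphic automorphic forms, whatever their growth at the cusps.
The purpose of this paper is to give a short proof of their first main theorem.

Let $A_r(\Gm,v)$ be the space of all holomorphic functions on $\uhp$ that
transform under $\Gm$ with weight $r$ and multiplier system~$v$. The module
$\Dom$ consists of the holomorphic functions on $\lhp$ that continue, in weight
$2-r$, across the whole boundary. In the larger module $\Dexc$ the continuation
may fail in finitely many sectors that end in cusps. Precise definitions follow
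in Section~\ref{sect-def}.

\begin{mainthm}[Bruggeman, Choie, Diamantis]\label{THMA}
Suppose that the discrete group $\Gm\subset\SL_2(\RR)$ is cofinite and has
cusps, and that $v$ is a multiplier system, not necessarily unitary, for a
weight $r\in\CC\setminus\ZZ_{\geq2}$.
\begin{enumerate}
\item[i)] For $F\in A_r(\Gm,v)$ formula \eqref{psi} defines a cocycle, whose
class does not depend on~$z_0$. The linear map
\[ \mathbf{r}^\omega_r:A_r(\Gm,v)\rightarrow H^1(\Gm;\Dom)\,,\qquad
F\mapsto[\psi_F]\,,\]
is injective.
\item[ii)] Its image is the mixed parabolic cohomology group
$\hpar^1(\Gm;\Dom,\Dexc)$.
\end{enumerate}
\end{mainthm}

We derive it from a result in which no weight is exceptional. Let $\Mom$ be the
space of functions that are holomorphic on $\uhp$ outside a compact set, modulo
the holomorphic functions on~$\uhp$, with the action of weight~$r$. To $F$ we
attach the cocycle
\[ c_{F,\gm}(z)=\frac{F(z)}{2\pi i}\,\log\frac{z-\gm^{-1}z_0}{z-z_0}\,.\]
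We call a cocycle in $\Mom$ \emph{parabolic} if on the stabilizer of each cusp
it is the coboundary of a function whose singularities stay at a bounded
distance from a geodesic ray to that cusp.

\begin{mainthm}\label{THMB}
Let $\Gm$ be as above, and let $v$ be a multiplier system for any weight
$r\in\CC$. Then $F\mapsto[c_F]$ is a linear bijection from $A_r(\Gm,v)$ onto
the space of classes of parabolic cocycles in $H^1(\Gm;\Mom)$.
\end{mainthm}

Integration against $(z-t)^{r-2}$ over a large circle sends $c_F$ to $\psi_F$.
In terms of power series this map $\Mom\rightarrow\Dom$ is diagonal, and its
diagonal entries are all non-zero exactly if $r\notin\ZZ_{\geq2}$. Abel's
inversion formula then relates the two conditions at the cusps.

\rmrk{Comparison with \cite{BCD}}The proof in \cite{BCD} is the only earlier
one known to us. It runs through Sections 2, 3 and 6--10 of that memoir, and
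refers for several central steps to the work of Bruggeman, Lewis and Zagier
\cite{BLZ} on Maass forms. It realizes the coefficient modules by germs of
$r$-harmonic functions. This requires a restriction isomorphism of sheaves,
expansions in hypergeometric and confluent hypergeometric functions, a resolvent
kernel with its Green's form, and separate arguments for $r=1$. The bijectivity
then comes from a long exact sequence in mixed parabolic cohomology, with a
vanishing theorem in degree one and partitions of unity in degree two.

We keep from \cite{BLZ,BCD} the idea of moving the cocycle to $\uhp$ and
summing over the faces of a tessellation, but need none of the tools just
listed. Two things account for this. Dividing out the holomorphic functions on
$\uhp$ allows us to work with holomorphic germs in every weight. And these
germs can be multiplied by $F$, so that a single formula, \eqref{main} below,
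exhibits both the automorphic form and the required coboundary. No result of
\cite{BCD} or \cite{BLZ} is used. We do not treat the other main theorems
of~\cite{BCD}.

\rmrk{Overview of the paper}Section~\ref{sect-def} fixes the notations.
Section~\ref{sect-germs} introduces the holomorphic boundary germs. We prove
Theorem~\ref{THMB} in Section~\ref{sect-jump}, and Theorem~\ref{THMA} in
Section~\ref{sect-eich}. Each of the last three sections closes with the
sources of its ideas.

\numberwithin{equation}{section}

\section{Definitions and notations}\label{sect-def}

We write $\hol(\uhp)$ for the holomorphic functions on~$\uhp$. The group $\Gm$
is as in Theorem~\ref{THMA} and, as in \cite{BCD}, contains $-1$. The weight
$r\in\CC$ is arbitrary unless we say otherwise. Powers of $z-t$ are formed with
$-\frac\pi2<\arg(z-t)<\frac{3\pi}2$, and $(s)_n=s(s+1)\cdots(s+n-1)$.

\subsection{Operators and actions}
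For $g=\matc abcd\in\SL_2(\RR)$, and functions $f$ on $\uhp$ and $\ph$ on
$\lhp$, put
\[ (f|_rg)(z)=(cz+d)^{-r}f(gz)\,,\qquad
(\ph|_{2-r}g)(t)=(ct+d)^{r-2}\ph(gt)\,,\]
with $\arg(cz+d)\in(-\pi,\pi]$ and $\arg(ct+d)\in[-\pi,\pi)$. These two
arguments are opposite if $t=\bar z$. Hence the operators compose up to
non-zero constant factors, which are the same on both half-planes. Moreover,
\begin{equation}\label{kernel}
(ct+d)^{r-2}\,(gz-gt)^{r-2}\,f(gz)\,d(gz)=(z-t)^{r-2}\,(f|_rg)(z)\,dz\,.
\end{equation}
Indeed, $gz-gt=(z-t)/\bigl((cz+d)(ct+d)\bigr)$, and the branches agree for
$t=\bar z$, hence on $\uhp\times\lhp$.

A \emph{multiplier system} is a map $v:\Gm\rightarrow\CC^\ast$ for which
$f|\gm:=v(\gm)^{-1}f|_r\gm$ is a right action of $\Gm$ in which $-1$ acts
trivially. The same is then true of $\ph|\gm:=v(\gm)^{-1}\ph|_{2-r}\gm$. The
space $A_r(\Gm,v)$ consists of the invariants in $\hol(\uhp)$.

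\subsection{Cusps}
The stabilizer in $\Gm$ of a cusp $\ca$ is $\{\pm\pi_\ca^n:n\in\ZZ\}$, where
$\pi_\ca=\sigma_\ca\matc1101\sigma_\ca^{-1}$ with $\sigma_\ca\in\SL_2(\RR)$
and $\sigma_\ca\infty=\ca$. Put
\[ (\nabla_\ld f)(z)=\ld^{-1}f(z+1)-f(z)\,.\]
By the composition rule there is $\ld=\ld_\ca\in\CC^\ast$ such that
\begin{equation}\label{conj}
\bigl(f|(\pi_\ca-1)\bigr)|_r\sigma_\ca=\nabla_\ld(f|_r\sigma_\ca)\,,\qquad
\bigl(\ph|(\pi_\ca-1)\bigr)|_{2-r}\sigma_\ca=\nabla_\ld(\ph|_{2-r}\sigma_\ca)\,.
\end{equation}
If $F\in A_r(\Gm,v)$, then $E=F|_r\sigma_\ca$ satisfies $\nabla_\ld E=0$. Any
$E\in\hol(\uhp)$ with this property has a Fourier expansion
\begin{equation}\label{Four}
E(z)=\sum_{n\in\CC,\ e^{2\pi in}=\ld}a_n\,e^{2\pi inz}\,,\qquad
a_n=\int_{p-1}^pE(z)\,e^{-2\pi inz}\,dz\quad(p\in\uhp)\,.
\end{equation}

\subsection{Modules and mixed parabolic cohomology}\label{sect-mod}
A \emph{half-strip} is a set $W=\{z:|\re z|\leq X,\ \im z\geq\e\}$ with
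$X,\e>0$. For a holomorphic function $\ph$ on $\lhp$ put
$(\Prj\,\ph)(t)=(i-t)^{2-r}\ph(t)$. Following \cite[\S1]{BCD} we define:
\begin{itemize}
\item $\ph\in\Dom$ if $\Prj\,\ph$ extends holomorphically to a neighbourhood
$U$ of $\lhp\cup\proj\RR$ in $\proj\CC$;
\item $\ph\in\Dexc$ if $\Prj\,\ph$ extends holomorphically to a set
$U\setminus\bigcup_\cb\sigma_\cb(W\cup\{\infty\})$, where $U$ is as before,
$W$ is a half-strip, and $\cb$ runs over finitely many cusps.
\end{itemize}
By \eqref{kernel} with $z=g^{-1}i$, the function $\Prj(\ph|_{2-r}g)(t)$ is a
constant multiple of
$\bigl(\frac{t-g^{-1}i}{t-i}\bigr)^{r-2}(\Prj\,\ph)(gt)$. The first factor is
holomorphic outside a compact arc in~$\uhp$. So both spaces are $\Gm$-modules.
For $\cb\neq\ca$ the set $\sigma_\ca^{-1}\sigma_\cb(W\cup\{\infty\})$ is
bounded in~$\CC$, and we obtain the only two properties of $\Dexc$ that we
need. For each cusp~$\ca$:
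\begin{enumerate}
\item[a)] If $\ph\in\Dexc$, then $\ph|_{2-r}\sigma_\ca$ extends holomorphically
to $\lhp\cup\{|\re t|>X\}$ for some~$X$.
\item[b)] If $\ph|_{2-r}\sigma_\ca$ extends holomorphically to the complement
in $\CC$ of a half-strip, then $\ph\in\Dexc$.
\end{enumerate}

Cocycles satisfy $\psi_{\gm\delta}=\psi_\gm|\delta+\psi_\delta$, which implies
$\psi_{-1}=0$, and coboundaries have the form $\gm\mapsto\ph|(\gm-1)$. The
subspace $\hpar^1(\Gm;\Dom,\Dexc)$ of $H^1(\Gm;\Dom)$ is formed by the classes
of the cocycles with $\psi_\pi\in\Dexc|(\pi-1)$ for all parabolic $\pi\in\Gm$.
By the cocycle relation it is enough to require this for the
generators~$\pi_\ca$.

\subsection{Ideal triangulations}\label{sect-tess}
We use the following standard fact. \emph{There is a locally finite
tessellation $\tess$ of $\uhp$ by ideal triangles, whose vertices are the cusps
of $\Gm$, and whose edges lie in finitely many $\Gm$-orbits of geodesics.}

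For subgroups of finite index in $\SL_2(\ZZ)$ the Farey tessellation will do.
In general $\Gm$ is a finitely generated matrix group, so by Selberg's lemma
\cite{Se60} it has a torsion-free subgroup $\Gm'$ of finite index. This
subgroup has the same cusps. Like every complete non-compact hyperbolic surface
of finite area, $\Gm'\backslash\uhp$ decomposes into finitely many convex ideal
polygons, with the cusps as vertices \cite{EP88}. We cut these along diagonals
and lift to~$\uhp$.

A geodesic segment in $\uhp$ meets only finitely many triangles. Hence any two
cusps are joined by a finite chain of edges.

\section{Holomorphic boundary germs}\label{sect-germs}

\subsection{The modules}
We call a subset of $\uhp$ \emph{thin} if its closure in $\proj\CC$ contains
only finitely many points of~$\proj\RR$. In this section $Z\subset\uhp$ is a
point, a geodesic ray $[p,\ca)$ from $p\in\uhp$ to $\ca\in\proj\RR$, a
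geodesic, or a closed ideal triangle. The set $N_R(Z)$ of points at hyperbolic
distance at most $R$ from $Z$ is closed, hyperbolically convex and thin.

\begin{defn}
For arbitrary functions $f,f':\uhp\rightarrow\CC$ we write $f\sim f'$ if $f-f'$
agrees with an element of $\hol(\uhp)$ outside some thin set. We denote the
space of equivalence classes by~$\M$. The subspace $\M[Z]$ consists of the
classes with a representative that is holomorphic outside $N_R(Z)$ for
some~$R$.

We write $\Mom$ for $\M[Z]$ if $Z$ is a point, and $\M[\ca]$ if $Z$ is a ray
ending in~$\ca$. The choice of the point or of the ray does not matter.
\end{defn}

We often use the same letter for a function and its class. All these spaces are
modules over the ring $\hol(\uhp)$. The operator $|_rg$ maps $\M[Z]$
bijectively onto $\M[g^{-1}Z]$, and
\[ (Gf)|_rg=(G|_rg)\cdot(f\circ g)\qquad\bigl(G\in\hol(\uhp),\ f\in\M\bigr)\,.\]
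In particular $\M$ and $\Mom$ are $\Gm$-modules.

For $\ca\neq\cb$ in $\proj\RR$ let $\chi_{\ca,\cb}$ be the characteristic
function of the hyperbolic half-plane to the left of the geodesic from $\ca$
to~$\cb$.

\begin{lem}\label{lem-id}
Let $\ca\neq\cb$.
\begin{enumerate}
\item[i)] If $f\sim0$ and $f$ is holomorphic outside $N_R(Z)$, then $f$ agrees
with an element of $\hol(\uhp)$ everywhere outside $N_R(Z)$.
\item[ii)] $\M[\ca]\cap\M[\cb]=\Mom$.
\item[iii)] If $G\in\hol(\uhp)$ and $G\chi_{\ca,\cb}\sim0$, then $G=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For Part~i), let $f=G_1\in\hol(\uhp)$ outside a thin set. By convexity each
point outside $N_R(Z)$ lies in an open hyperbolic half-plane disjoint from
$N_R(Z)$. This half-plane contains a non-empty open set that misses the thin
set. So $f=G_1$ on the half-plane.

For Part~ii), take $p$ on the geodesic $e$ between $\ca$ and~$\cb$. Let $f_\ca$
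and $f_\cb$ represent the same class and be holomorphic outside
$N_R([p,\ca))$ and $N_R([p,\cb))$, respectively. The union of these two sets is
$N_R(e)$, and their intersection is $N_R(p)$. By Part~i) we can add an element
of $\hol(\uhp)$ to $f_\cb$ so that $f_\ca=f_\cb$ outside $N_R(e)$. Then the two
functions glue to a holomorphic function outside $N_R(p)$. The other inclusion
is clear.

In Part~iii) we have $G\chi_{\ca,\cb}=G_1\in\hol(\uhp)$ outside $e$, by
Part~i). The right side of $e$ gives $G_1=0$, and then the left side gives
$G=0$.
\end{proof}

For $f\in\Mom$ we denote by $\oint f(z)\,dz$ the integral of a representative
over a positively oriented circle in $\uhp$, on and outside of which that
representative is holomorphic. By Part~i) and Cauchy's theorem it depends only
on the class.

\subsection{Logarithms}
For $p,q\in\uhp$ and $\ca\in\proj\RR$ we put
\[ \ell_{p,q}(z)=\frac1{2\pi i}\int_p^q\frac{d\tau}{z-\tau}
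=\frac1{2\pi i}\log\frac{z-p}{z-q}\,,\qquad
\ell_{p,\ca}(z)=\frac1{2\pi i}\log(z-p)\,.\]
The integral is over the Euclidean segment. In $\ell_{p,\ca}$ we take any
branch on the simply connected set $\uhp\setminus[p,\ca)$. The values on the
cuts are irrelevant, and we obtain classes $\ell_{p,q}\in\Mom$ and
$\ell_{p,\ca}\in\M[\ca]$. Cauchy's formula gives
\begin{equation}\label{res}
\oint G(z)\,\ell_{p,q}(z)\,dz=\int_p^qG(\tau)\,d\tau\qquad
\bigl(G\in\hol(\uhp)\bigr)\,.
\end{equation}

\begin{lem}\label{lem-log}
For $\ca\neq\cb$ and $g\in\SL_2(\RR)$ we have in $\M$:
\begin{enumerate}
\item[i)] $\ell_{p,\ca}-\ell_{q,\ca}=\ell_{p,q}$.
\item[ii)] $\ell_{p,\ca}-\ell_{p,\cb}=\chi_{\ca,\cb}$.
\item[iii)] $\ell_{gp,g\ca}\circ g=\ell_{p,\ca}$ and
$\ell_{gp,gq}\circ g=\ell_{p,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $R$ the difference of the two sides in Part~i) is continuous and
integer-valued on the connected set $\uhp\setminus N_R([p,\ca))$, hence
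constant there.

So the left hand side in Part~ii) does not depend on $p$, and we may take $p$
on the geodesic from $\ca$ to~$\cb$. Then $\ell_{p,\ca}-\ell_{p,\cb}$ is
constant on each side of the geodesic, and increases by $1$ when we cross
$[p,\ca)$ from the right side to the left side.

The first relation in Part~iii) holds because $(gz-gp)/(z-p)$ has a holomorphic
logarithm on~$\uhp$. The second follows with Part~i).
\end{proof}

\subsection{Cocycles attached to automorphic forms}\label{sect-cF}
\begin{defn}
A cocycle $c:\Gm\rightarrow\Mom$ is \emph{parabolic} if
$c_{\pi_\ca}\in\M[\ca]\,|(\pi_\ca-1)$ for each cusp~$\ca$.
\end{defn}

For $F\in A_r(\Gm,v)$ put $c_{F,\gm}=F\,\ell_{\gm^{-1}z_0,z_0}\in\Mom$.
Lemma~\ref{lem-log} gives, for all $\gm\in\Gm$ and all cusps~$\ca$,
\begin{equation}\label{cF}
c_{F,\gm}=(F\ell_{z_0,\gm\ca})|\gm-F\ell_{z_0,\ca}\,.
\end{equation}
This implies the cocycle relation. The case $\gm=\pi_\ca$ shows that $c_F$ is
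parabolic. Replacing $z_0$ by $z_1$ adds the same element
$F\ell_{z_1,z_0}\in\Mom$ to each $F\ell_{z_0,\ca}$, and so changes $c_F$ by a
coboundary. Thus the map in Theorem~\ref{THMB} is well defined.

\subsection{Related work}
The pairing $\oint Gf\,dz$ identifies $\Mom$ with the space of analytic
functionals on~$\uhp$. This is the classical duality of Sebasti\~ao e Silva,
K\"othe and Grothendieck; see \cite{Ko53}. It motivates our choice of module,
but we do not use it. By \eqref{res}, $c_{F,\gm}$ is the functional
$G\mapsto\int_{\gm^{-1}z_0}^{z_0}GF\,dz$. In \cite{BCD} holomorphic germs occur
for positive integral weights, and for $r=1$ the kernel function in \S6.3 of
that memoir is a multiple of Cauchy's kernel.

\section{Parabolic cocycles and automorphic forms}\label{sect-jump}

\subsection{The jump across a geodesic}
The following proposition produces the automorphic form.

\begin{prop}\label{prop-jump}
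Suppose that for each cusp $\ca$ an element $k_\ca\in\M[\ca]$ is given, and
that
\begin{equation}\label{equiv}
(k_{\gm\ca}-k_{\gm\cb})|\gm=k_\ca-k_\cb
\end{equation}
for all $\gm\in\Gm$ and all cusps $\ca,\cb$. Then there are $F\in A_r(\Gm,v)$
and $\mu\in\Mom$ such that
\begin{equation}\label{main}
k_\ca=F\,\ell_{z_0,\ca}+\mu\qquad\text{for all cusps }\ca\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Representatives. }Let $e$ be an oriented edge of the tessellation $\tess$
in~\S\ref{sect-tess}, from $\ca$ to~$\cb$. The class $k_\ca-k_\cb$ has a
representative $f_e$ that is holomorphic outside $N_R(e)$ for some~$R$. The
edges lie in finitely many $\Gm$-orbits, so by \eqref{equiv} one value of $R$
serves for all edges. For the opposite edge we take $f_{-e}=-f_e$.

We orient the boundary of each triangle $\Delta$ so that $\Delta$ lies to its
left. The sum of the three functions $f_e$ with $e\in\partial\Delta$ is
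equivalent to zero, and holomorphic outside $N_R(\Delta)$. By Part~i) of
Lemma~\ref{lem-id} there is $G_\Delta\in\hol(\uhp)$ such that
\[ s_\Delta:=\sum_{e\in\partial\Delta}f_e-G_\Delta\]
vanishes outside $N_R(\Delta)$.

\rmrk{Summation}For any set $\Sset$ of triangles the sum
$s_\Sset=\sum_{\Delta\in\Sset}s_\Delta$ is locally finite. On a relatively
compact open disk $B\subset\uhp$ we have
\[ s_\Sset=\sum_{\Delta\in\Sset,\ N_R(\Delta)\cap B\neq\emptyset}
\Bigl(\sum_{e\in\partial\Delta}f_e-G_\Delta\Bigr)\,.\]
A term $f_e$ can fail to be holomorphic on $B$ only if $N_R(e)$ meets~$B$. In
that case $N_R(\Delta)$ meets $B$ for both triangles $\Delta$ adjacent to~$e$.
If both are in $\Sset$, then $f_e$ cancels against $f_{-e}$.

Taking for $\Sset$ the set of all triangles, we find that
\[ F:=\sum_\Delta s_\Delta\]
is holomorphic on~$\uhp$. Next let $\Sset$ be the set of all triangles to the
left of an edge $e$ from $\ca$ to~$\cb$. Now $e$ is the only edge with just one
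adjacent triangle in $\Sset$, so $s_\Sset-f_e$ is holomorphic on~$\uhp$. A
point outside $N_R(e)$ has distance more than $R$ to every triangle on the
other side of~$e$. Hence $s_\Sset=F\chi_{\ca,\cb}$ outside $N_R(e)$. This
proves
\begin{equation}\label{jump}
k_\ca-k_\cb=F\,\chi_{\ca,\cb}
\end{equation}
whenever $\ca$ and $\cb$ are joined by an edge.

\rmrk{Conclusion}By Part~ii) of Lemma~\ref{lem-log}, relation \eqref{jump} is
equivalent to $k_\ca-F\ell_{z_0,\ca}=k_\cb-F\ell_{z_0,\cb}$. Any two cusps are
joined by a chain of edges. So $\mu:=k_\ca-F\ell_{z_0,\ca}$ does not depend
on~$\ca$, and \eqref{jump} holds for all cusps $\ca\neq\cb$. Since $\mu$ lies
in $\M[\ca]$ for every cusp, Part~ii) of Lemma~\ref{lem-id} gives $\mu\in\Mom$.
Finally, \eqref{equiv} and \eqref{jump} give $(F|\gm-F)\chi_{\ca,\cb}\sim0$.
Hence $F|\gm=F$, by Part~iii) of that lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{THMB}}
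\emph{Surjectivity. }Let $c$ be a parabolic cocycle. Then
$k\ast\gm:=k|\gm-c_\gm$ is a right action of $\Gm$ on the set~$\M$, and the
stabilizer of each cusp $\ca$ has a fixed point in $\M[\ca]$. We choose such a
fixed point $k_\ca$ for one cusp in each orbit, and put
$k_{\gm^{-1}\ca}=k_\ca\ast\gm\in\M[\gm^{-1}\ca]$. This is well defined, and
\[ c_\gm=k_{\gm\ca}|\gm-k_\ca\]
for all $\gm\in\Gm$ and all cusps~$\ca$. In particular \eqref{equiv} holds.
Inserting \eqref{main} and using \eqref{cF} we obtain
$c_\gm=c_{F,\gm}+\mu|(\gm-1)$.

\rmrk{Injectivity}Suppose that $c_F$ is a coboundary. Take a cusp $\ca$, and
put $E=F|_r\sigma_\ca$ and $p=\sigma_\ca^{-1}z_0$. Applying $|_r\sigma_\ca$ to
$c_{F,\pi_\ca}$ we get $E\,\ell_{p-1,p}=\nabla_\ld f$ for some $f\in\Mom$, by
\eqref{conj}. With \eqref{res}, the coefficients in \eqref{Four} are
\[ a_n=\oint e^{-2\pi inz}\,(\nabla_\ld f)(z)\,dz
=\bigl(\ld^{-1}e^{2\pi in}-1\bigr)\oint e^{-2\pi inz}f(z)\,dz=0\,.\]
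So $F=0$.\qed

\subsection{Related work}
The construction of an invariant function by summing, over the faces of a
tessellation, the coboundary of a lifted cocycle is due to Bruggeman, Lewis and
Zagier \cite[\S7, \S12]{BLZ}, and is used in \cite[\S10.2]{BCD}. Their approach
is carried out with the Farey tessellation in \cite[\S7]{BCP}, and extended to
symmetric spaces of rank one in \cite{BCMP}. The additional step here is the
sum over the triangles on one side of an edge. It gives \eqref{jump}, and takes
the place of the cohomological arguments in \cite[\S10.3]{BCD}.

The map $(\ca,\cb)\mapsto k_\ca-k_\cb$ is a modular symbol, as in Manin
\cite{Ma72}, with values in~$\M$. Cocycles obtained by cutting an invariant
hyperfunction at two cusps occur in Bruggeman \cite{Br95}.

\section{The Eichler integral}\label{sect-eich}

\subsection{An isomorphism of modules}
For $f\in\Mom$ and $t\in\lhp$ we put
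\[ (\PP f)(t)=\oint(z-t)^{r-2}f(z)\,dz\,.\]
Relations \eqref{kernel} and \eqref{res} give
\begin{equation}\label{Pequi}
\PP(f|_rg)=(\PP f)|_{2-r}g\quad\bigl(g\in\SL_2(\RR)\bigr)\,,\qquad
\PP c_{F,\gm}=\psi_{F,\gm}\,.
\end{equation}

\begin{prop}\label{prop-P}
If $r\notin\ZZ_{\geq2}$, then $\PP:\Mom\rightarrow\Dom$ is an isomorphism of
$\Gm$-modules.
\end{prop}

\begin{proof}
The coordinates $w=\frac{z-i}{z+i}$ and $u=\frac{t+i}{t-i}$ map $\uhp$ and
$\lhp$ onto the unit disk, and $\frac{z-t}{i-t}=\frac{1-wu}{1-w}$. For $|w|$
close to $1$ we have a Laurent expansion
\[ (1-w)^{2-r}f(z)\,\frac{dz}{dw}=\sum_{n\in\ZZ}b_n\,w^{-n-1}\,.\]
The map $f\mapsto(b_n)_{n\geq0}$ identifies $\Mom$ with the space of sequences
satisfying $\limsup|b_n|^{1/n}<1$. The Taylor coefficients of $\Prj\,\ph$ in
the variable $u$ identify $\Dom$ with the same space. Now
\[ (\Prj\,\PP f)(t)=\oint(1-wu)^{r-2}\sum_{n\in\ZZ}b_n\,w^{-n-1}\,dw
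=2\pi i\sum_{n\geq0}\frac{(2-r)_n}{n!}\,b_n\,u^n\,.\]
The factors $(2-r)_n/n!$ are non-zero, and their successive quotients tend
to~$1$. So $\PP$ is bijective. It is equivariant by~\eqref{Pequi}.
\end{proof}

\subsection{The parabolic difference equation}
It remains to compare the conditions at the cusps. The first lemma shows that
the cocycles $\psi_F$ satisfy the condition in Theorem~\ref{THMA}. The second
shows that this condition implies the one in Theorem~\ref{THMB}.

\begin{lem}\label{lem-solve}
Let $p\in\uhp$, and let $E\in\hol(\uhp)$ satisfy $\nabla_\ld E=0$. There is a
holomorphic function $h$ on $\CC\setminus\bigl(p+i[0,\infty)\bigr)$ such that
\[ (\nabla_\ld h)(t)=\int_{p-1}^p(z-t)^{r-2}E(z)\,dz\qquad(t\in\lhp)\,.\]
\end{lem}

\begin{proof}
We split the series \eqref{Four}, and treat the terms with $\re n>0$ and those
with $\re n\leq0$ separately.

In the first case $E$ decays exponentially as $\im z\rightarrow\infty$,
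uniformly in vertical strips. We take
$h(t)=\int_p^{p+i\infty}(z-t)^{r-2}E(z)\,dz$. Then $\ld^{-1}h(t+1)$ is the same
integral with $p-1$ in place of $p$, and Cauchy's theorem gives the result.

In the second case $E$ is, up to an exponential factor, a power series in
$e^{-2\pi iz}$ that converges for arbitrarily large values of this variable. So
$E$ is entire. Put $L_s(x)=x^s/s$ for $s\neq0$, and $L_0(x)=\log x$. By
Cauchy's estimates the series
\[ \Phi(z,t)=\sum_{j\geq0}\frac{E^{(j)}(t)}{j!}\,L_{r-1+j}(z-t)\]
converges locally uniformly for $z-t\notin-i[0,\infty)$. It satisfies
$\partial_z\Phi=(z-t)^{r-2}E(z)$ and $\Phi(z+1,t+1)=\ld\,\Phi(z,t)$. For
$h(t)=-\Phi(p,t)$ we get $(\nabla_\ld h)(t)=\Phi(p,t)-\Phi(p-1,t)$, as
required.
\end{proof}

\begin{lem}\label{lem-Abel}
Let $r\notin\ZZ_{\geq2}$ and $f\in\Mom$. Suppose that $h$ is holomorphic on
$\lhp\cup\{|\re t|>X\}$ and satisfies $\nabla_\ld h=\PP f$ on~$\lhp$. Then
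$f=\nabla_\ld k$ for some $k\in\M[\infty]$.
\end{lem}

\begin{proof}
Let $C$ be the circle in the integral defining $\ph=\PP f$. Increasing $X$, we
may assume that $C$ lies in the half-strip $W=\{|\re z|\leq X,\ \im z\geq\e\}$.
The same integral extends $\ph$ holomorphically to $\CC\setminus W$. Repeated
use of $h(t)=\ld^{-1}h(t+1)-\ph(t)$ extends $h$ from the right to the
half-plane $\im t<\e$. So $h$ is also holomorphic on $\CC\setminus W$.

Fix an integer $m\geq0$ with $m>\re r$. For any function $\eta$ that is
holomorphic outside a half-strip $W'$ we put
\[ (\JJ\eta)(z)=\int_{-i}^z(z-t)^{m-r}\,\eta^{(m)}(t)\,dt
\qquad(z\in\uhp\setminus W')\,.\]
Apart from its end-point, the path lies in the simply connected region
$\{t\notin W':\im t<\im z\}$. Locally in $z$ we can use a fixed path to some
point $t_1$, followed by the segment $t=t_1+x(z-t_1)$, $0\leq x\leq1$. This
shows that $\JJ\eta$ is holomorphic on $\uhp\setminus W'$. As $W'$ lies within
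a bounded distance of a vertical ray, $\JJ\eta$ defines a class in
$\M[\infty]$.

Moving the initial point $-i$ to another point of $\lhp$ changes $\JJ\eta$ by
an element of $\hol(\uhp)$. Hence $\JJ$ commutes with $z\mapsto z+1$ up to
equivalence, and
\[ \nabla_\ld\,\JJ h\sim\JJ\,\nabla_\ld h=\JJ\ph\,.\]
So it suffices to show that $\JJ\ph$ is equivalent to a non-zero multiple
of~$f$. We have
\[ \ph^{(m)}(t)=(2-r)_m\oint_C(\tau-t)^{r-2-m}f(\tau)\,d\tau\,.\]
The integrand of $\JJ\ph$ is therefore $\mathrm{O}(|t|^{-2})$, locally
uniformly in~$z$. So we can even move the initial point to $-i\infty$ without
changing the class. With $\beta=m+1-r\neq0$ we have
\[ \frac{\partial}{\partial t}\Bigl((z-t)^\beta(\tau-t)^{-\beta}\Bigr)
=\beta\,(z-\tau)\,(z-t)^{m-r}(\tau-t)^{r-2-m}\,.\]
On the vertical half-line below $z$ the function in parentheses tends to $1$ at
$-i\infty$ and to $0$ at~$z$. Interchanging the two integrations we find
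\[ (\JJ\ph)(z)\sim\frac{(2-r)_m}\beta\oint_C\frac{f(\tau)\,d\tau}{\tau-z}
\sim-2\pi i\,\frac{(2-r)_m}\beta\,f(z)\,.\]
The last step is Cauchy's formula for an annulus with inner boundary $C$, in
which the outer circles contribute an element of $\hol(\uhp)$. Finally,
$(2-r)_m\neq0$ because $r\notin\ZZ_{\geq2}$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{THMA}}
Let $r\notin\ZZ_{\geq2}$. By Proposition~\ref{prop-P} and \eqref{Pequi}, the
map $\PP$ induces an isomorphism $H^1(\Gm;\Mom)\rightarrow H^1(\Gm;\Dom)$, and
sends the cocycle $c_F$ to~$\psi_F$. So Part~i) follows from \S\ref{sect-cF}
and the injectivity in Theorem~\ref{THMB}.

For Part~ii), first let $F\in A_r(\Gm,v)$, and let $\ca$ be a cusp. With
$E=F|_r\sigma_\ca$ and $p=\sigma_\ca^{-1}z_0$, the function
$\psi_{F,\pi_\ca}|_{2-r}\sigma_\ca$ is the integral in Lemma~\ref{lem-solve},
by~\eqref{kernel}. Write the solution in that lemma as
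$h=h_\ca|_{2-r}\sigma_\ca$. Then $h_\ca\in\Dexc$ by Property~b) in
\S\ref{sect-mod}, and $\psi_{F,\pi_\ca}=h_\ca|(\pi_\ca-1)$ by~\eqref{conj}. So
$[\psi_F]\in\hpar^1(\Gm;\Dom,\Dexc)$.

Conversely, let $\psi$ be a cocycle in $\Dom$ such that for each cusp
$\psi_{\pi_\ca}=h_\ca|(\pi_\ca-1)$ with $h_\ca\in\Dexc$. Put $c=\PP^{-1}\psi$.
By Property~a) in \S\ref{sect-mod}, \eqref{conj} and \eqref{Pequi},
Lemma~\ref{lem-Abel} applies to $h=h_\ca|_{2-r}\sigma_\ca$ and
$f=c_{\pi_\ca}|_r\sigma_\ca$. Writing $k=k_\ca|_r\sigma_\ca$, we have
$k_\ca\in\M[\ca]$ and $c_{\pi_\ca}=k_\ca|(\pi_\ca-1)$. So $c$ is parabolic.
Theorem~\ref{THMB} provides $F\in A_r(\Gm,v)$ with $[c]=[c_F]$, and then
$[\psi]=[\psi_F]$.\qed

\subsection{Related work}
Lemma~\ref{lem-solve} corresponds to \cite[\S3.4]{BCD}. The integral for
$\re n>0$ is the one used there. The series $\Phi$ replaces the three other
cases distinguished in that subsection. The continuation of $h$ at the start of
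the proof of Lemma~\ref{lem-Abel} is a variant of \cite[Lemma~3.1]{BCD}. The
operator $\JJ$ is, up to a constant, a fractional integral of order $1-r$, and
the computation of $\JJ\PP f$ is Abel's classical method for inverting such
integrals. It plays the part of the inverse of the restriction morphism in
\cite[\S6]{BCD}, but we need its equivariance only for translations.

\end{document}
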